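\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Pw}{\mathcal{P}_{\omega}}
\newcommand{\Exp}{\mathsf{Exp}}
\newcommand{\emp}{\underline{\emptyset}}
\newcommand{\E}{\varepsilon}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\CIRC}{\textsf{CIRC}}
\newcommand{\rl}[1]{\textsf{[#1]}}

\title{Deciding Bisimilarity of Generalised Regular Expressions:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
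We give a short, self-contained proof that the circular coinduction rules of \CIRC\ decide bisimilarity of generalised regular expressions, for every non-deterministic functor and every proof strategy. Goals are interpreted as equalities after applying a function. Soundness is obtained by taking this function to be the quotient by the hypotheses, and completeness by taking it to be the behaviour map.
\end{abstract}

\section{Introduction}

Checking a reactive system against its specification often amounts to showing that two expressions are bisimilar. Silva, Bonsangue and Rutten~\cite{SBR10} derive from a functor $\G$ a language of \emph{generalised regular expressions} for finite $\G$-coalgebras. Deterministic automata, Mealy machines and labelled transition systems are among the instances.

Caltais's thesis~\cite[Chapter~3]{Cal13}, based on the joint papers~\cite{BCG11,BCG13}, shows that the proof rules of the coinductive prover \CIRC\ decide bisimilarity of these expressions, once sums are taken modulo associativity, commutativity and idempotency (ACI). This is the one result that the thesis calls a main result, and it is the theorem we prove again here. The later chapters of the thesis, on decorated trace and testing semantics, are independent of it and are not considered.

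\subsection{Aim and approach}

The original proof matches the entailment relation of the prover with the relation lifting of $\G$, by one induction for each direction. From this it obtains a criterion for a relation to be a bisimulation, and then soundness. Constant functors are treated separately at each of these stages. Finiteness and the validity of ACI are imported from~\cite{SBR10}, and the correctness of negative answers is stated without a separate argument.

Our \emph{aim} is to prove all of this directly. The \emph{approach} is to say that a function $q$ \emph{satisfies} a goal if the two sides become equal when $q$ is applied to the expressions inside them. Splitting a goal into subgoals is then exact for every $q$, simply by the definition of the functor on maps. We use this observation twice.
\begin{itemize}
\item If the prover succeeds, the quotient by its hypotheses satisfies every goal it has met. This quotient is therefore a homomorphism, which gives soundness.
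\item If the input pairs are bisimilar, the behaviour map satisfies them, and the prover can keep all its goals satisfied. This gives completeness.
\end{itemize}
No relation lifting is needed, and constant functors are not a special case. We also prove the two syntactic facts that the thesis imports. The results are listed below.
\begin{center}
\begin{tabular}{ll}
\hline
Derivatives respect ACI & Lemma~\ref{lem:aci}\\
Finitely many derivatives modulo ACI & Lemma~\ref{lem:fin}\\
Soundness & Theorem~\ref{thm:sound}\\
Decision procedure & Theorem~\ref{thm:main}\\
\hline
\end{tabular}
\end{center}

\subsection{Related work}

The ingredients of the proof are known, and our contribution is the shorter route through them. Proving states equivalent by showing that a quotient map is a homomorphism goes back to the precongruences of Aczel and Mendler~\cite{AM89}. Rot et al.~\cite{RBB17} develop up-to techniques in this form. Endrullis, Hendriks and Bodin~\cite{EHB13} justify circular coinduction in Coq by bisimulation up-to. Reading a successful run backwards is already part of the soundness proofs in~\cite{RL09,Cal13}.

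Finiteness of derivatives modulo ACI is Brzozowski's idea~\cite{Brz64}, and was established for the present language in~\cite[Theorem~3.14]{SBR10}. As in that paper, we close an expression under subexpressions and unfoldings. This is the closure of Fischer and Ladner~\cite{FL79}, and we count its elements in the manner familiar from the $\mu$-calculus~\cite{Koz83}. Dorsch et al.~\cite{DMSW18} prove a Kleene theorem for more general functors, but their language has no join operation.

\medskip\noindent
\textit{Organisation of the paper.} Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:expr} recalls the expressions and proves the two syntactic lemmas. Section~\ref{sec:dec} states the rules of the prover and proves that they decide bisimilarity. Section~\ref{sec:disc} concludes.

\section{Preliminaries}\label{sec:prelim}

The \emph{non-deterministic functors} on $\mathbf{Set}$ are given by
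\[
\G ::= \Id \mid \B \mid \G\times\G \mid \G\boxplus\G \mid \G^A \mid \Pw\G .
\]
Here $\B$ is a finite join-semilattice with bottom, $A$ is a finite set, and $\Pw$ is the finite powerset. The set $X\boxplus Y$ is the disjoint union of $X$ and $Y$, with injections $\kappa_1,\kappa_2$, together with two new elements $\bot,\top$. Functions act componentwise on products and exponents, by direct image on finite sets, and under $\kappa_i$ on sums. They fix $\bot$, $\top$ and the elements of $\B$.

We fix such a functor $\G$. A \emph{type} $\F$ is either $\Id$ or one of the functors occurring in the construction of $\G$, including $\G$ itself.

A \emph{coalgebra} is a map $\delta\colon S\to\G(S)$. A \emph{homomorphism} from it to $\delta'\colon S'\to\G(S')$ is a map $h$ with $\delta'\circ h=\G(h)\circ\delta$. We use one standard result~\cite{Rut00}: \emph{$\G$ has a final coalgebra, and two states are bisimilar, written $s\sim t$, if and only if the unique homomorphism $\sem{-}$ into it identifies them}. By uniqueness, $\sem{h(s)}=\sem{s}$ for every homomorphism $h$. We shall use the following consequence twice.
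\begin{itemize}
\item[(Q)] Let $q\colon S\to Y$ be surjective, and let $\G(q)\circ\delta$ be constant on each fibre of $q$. Then $q(s)\mapsto\G(q)(\delta(s))$ defines a coalgebra on $Y$ for which $q$ is a homomorphism. In particular, $q(s)=q(t)$ implies $s\sim t$.
\end{itemize}

A constant $0$ and a binary operation $+$ on a set $Y$ lift to every $\F(Y)$ as follows.
\begin{itemize}
\item On $\B$ they are bottom and join. On finite sets they are $\emptyset$ and union.
\item On products and exponents they are defined componentwise.
\item On sums, $0=\bot$ is neutral, $\top$ is absorbing, $\kappa_i\sigma+\kappa_i\sigma'=\kappa_i(\sigma+\sigma')$, and $\kappa_i\sigma+\kappa_j\sigma'=\top$ for $i\neq j$.
\end{itemize}
These liftings are called $\mathit{Empty}$ and $\mathit{Plus}$ in~\cite{SBR10,Cal13}. Two properties follow at once by induction on $\F$.
\begin{itemize}
\item[(L1)] If $+$ satisfies ACI on $Y$, then it does so on $\F(Y)$.
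\item[(L2)] If $h\colon Y\to Z$ preserves $0$ and $+$, then so does $\F(h)$.
\end{itemize}
For sums in (L1), note that $+$ is the join of two semilattices placed side by side between a new bottom and a new top.

\section{Generalised regular expressions}\label{sec:expr}

We recall the language and its derivatives from~\cite{SBR10}.

\begin{definition}[Expressions]
Expressions are generated by
\[
\E ::= x \mid \emp \mid b \mid \E\oplus\E \mid \mu x.\gamma \mid l\langle\E\rangle \mid r\langle\E\rangle \mid l[\E] \mid r[\E] \mid a(\E) \mid \{\E\}.
\]
The last six constructors are \emph{guards}. The body $\gamma$ of a binder must be \emph{guarded}: each variable occurrence in it lies under a guard. Types are assigned as follows.
\begin{itemize}
\item $\emp$ has every type, $b\in\B$ has type $\B$, and $\E\oplus\E'$ has type $\F$ if both $\E$ and $\E'$ do.
\item Variables have type $\G$, and $\mu x.\gamma$ has type $\G$ if $\gamma$ does. The types $\Id$ and $\G$ have the same expressions.
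\item If $\E_i$ has type $\F_i$, then $l\langle\E_1\rangle,r\langle\E_2\rangle$ have type $\F_1\times\F_2$, and $l[\E_1],r[\E_2]$ have type $\F_1\boxplus\F_2$.
\item If $\E$ has type $\F$, then $a(\E)$ has type $\F^A$ for $a\in A$, and $\{\E\}$ has type $\Pw\F$.
\end{itemize}
The closed expressions of type $\G$ form the set $\Exp_\G$, which we equip with $0=\emp$ and ${+}={\oplus}$.
\end{definition}

\begin{definition}[Derivatives]\label{def:delta}
For closed $\E$ of type $\F$, the element $\delta_\F(\E)\in\F(\Exp_\G)$ is $\E$ itself if $\F=\Id\neq\G$. Otherwise it is given by the following clauses, where subscripts are determined by the types:
\[
\begin{array}{lll}
\delta(\emp)=0 & \delta(\E\oplus\E')=\delta(\E)+\delta(\E') & \delta(\mu x.\gamma)=\delta(\gamma[\mu x.\gamma/x])\\[.5ex]
\delta(b)=b & \delta(l\langle\E\rangle)=\langle\delta(\E),0\rangle & \delta(r\langle\E\rangle)=\langle 0,\delta(\E)\rangle\\[.5ex]
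\delta(\{\E\})=\{\delta(\E)\} & \delta(l[\E])=\kappa_1\delta(\E) & \delta(r[\E])=\kappa_2\delta(\E).
\end{array}
\]
Finally, $\delta(a(\E))$ sends $a$ to $\delta(\E)$ and all other letters to $0$. Bisimilarity of expressions refers to the coalgebra $(\Exp_\G,\delta_\G)$.
\end{definition}

The \emph{summands} of an expression are the pieces obtained by splitting outermost sums for as long as possible. Let $m(\E)$ be the nesting depth of the binders of $\E$ that lie under no guard. The \emph{rank} of $\E$ at type $\F$ is the pair $(\text{size of }\F,\,m(\E))$, ordered lexicographically. Passing to a summand does not raise the rank. Removing a guard lowers the type. Unfolding $\mu x.\gamma$ lowers $m$, because $\gamma$ is guarded. Hence Definition~\ref{def:delta} is a well-founded recursion.

Let $\equiv$ be the congruence generated by ACI for $\oplus$; it applies under guards and binders too. Reading nested sums as sets gives its usual description. Two expressions are congruent if and only if they have the same set of summands up to $\equiv$. Two summands are congruent if and only if they are the same variable or constant, or apply the same guard or binder to congruent arguments. Thus $\equiv$ is decidable, preserves types and ranks, and is compatible with substitution of closed expressions.

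Put $Q=\Exp_\G/{\equiv}$, with quotient map $\pi$, and let $d_\F=\F(\pi)\circ\delta_\F$. By (L2), the maps $d_\F$ obey the clauses of Definition~\ref{def:delta}, now evaluated in $\F(Q)$, except that $d_\Id=\pi$ when $\G\neq\Id$.

\begin{lemma}\label{lem:aci}
There is a coalgebra $\delta\colon Q\to\G(Q)$ for which $\pi$ is a homomorphism.
\end{lemma}

\begin{proof}
By (Q), it suffices to show that $\E\equiv\E'$ implies $d_\F(\E)=d_\F(\E')$. We use induction on the rank. The case $\F=\Id\neq\G$ is trivial. Otherwise $d_\F(\E)$ is the sum of the values of $d_\F$ on the summands of $\E$, and by (L1) it depends only on the set of these values. So we may assume that $\E$ and $\E'$ are single summands. Congruent constants are equal. In the remaining cases the two arguments of the guard, or the two unfoldings, are congruent and of lower rank, and the induction hypothesis applies.
\end{proof}

\begin{lemma}\label{lem:fin}
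The classes of finitely many given elements of $\Exp_\G$ lie in a finite set $X\subseteq Q$ with $\delta(X)\subseteq\G(X)$.
\end{lemma}

\begin{proof}
Walk down the syntax trees of the given expressions, carrying a substitution $\theta$ that is initially empty. Label the current subexpression $e$ with the closed expression $e\theta$. On entering the body of $e=\mu x.\gamma$, update $\theta$ by $x\mapsto e\theta$.

A variable gets the label of its binder. The body of a binder gets the unfolding of the binder's label. The children of a sum or guard get the arguments of its label. Hence the finite set $C$ of labels is closed under taking summands, removing guards and unfolding.

Let $X$ consist of the classes of non-empty sums formed from $\emp$ and the members of $C\cap\Exp_\G$. It is finite by ACI, and each $\F(X)$ contains $0$ and is closed under $+$. Induction on the rank gives $d_\F(\E)\in\F(X)$ for all $\E\in C$ of type $\F$. Indeed, if $\F=\Id\neq\G$, then $d_\F(\E)=\pi(\E)\in X$, and every other clause combines constants and values of $d$ on $C$ without leaving $\F(X)$. Since $\delta$ preserves $0$ and $+$, we get $\delta(X)\subseteq\G(X)$.
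\end{proof}

\begin{remark}
The tool of~\cite{Cal13} can also use the law $\E\oplus\emp\equiv\E$. Both proofs remain valid in that case: the lifted $0$ is then neutral in $\F(Q)$, and summands $\emp$ are disregarded.
\end{remark}

\section{Deciding bisimilarity}\label{sec:dec}

The prover computes modulo ACI, that is, in the coalgebra $(Q,\delta)$. We state its rules, taken from~\cite[Section~3.4]{Cal13}, in this notation.

\begin{definition}[Goals]
A \emph{goal} of type $\F$ is a formal equation $\sigma\doteq\sigma'$ with $\sigma,\sigma'\in\F(Q)$. A goal of type other than $\Id$ has finitely many \emph{alternatives}, each a finite set of goals of smaller type:
\[
\begin{array}{l|l}
\text{goal} & \text{alternatives}\\
\hline
b\doteq b,\quad \bot\doteq\bot,\quad \top\doteq\top & \emptyset\\
\langle\sigma_1,\sigma_2\rangle\doteq\langle\sigma_1',\sigma_2'\rangle & \{\sigma_1\doteq\sigma_1',\ \sigma_2\doteq\sigma_2'\}\\
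\kappa_i\sigma\doteq\kappa_i\sigma' & \{\sigma\doteq\sigma'\}\\
f\doteq f' & \{f(a)\doteq f'(a)\mid a\in A\}\\
U\doteq V\ \text{(finite sets)} & \{\sigma\doteq u(\sigma)\mid\sigma\in U\}\cup\{v(\sigma')\doteq\sigma'\mid\sigma'\in V\}.
\end{array}
\]
The last row gives one alternative for each pair of functions $u\colon U\to V$ and $v\colon V\to U$. Each other row gives exactly one, which in the first row is the empty set of goals. Goals not listed, such as $b\doteq b'$ with $b\neq b'$, have no alternative.

For a set $H\subseteq Q\times Q$ of \emph{hypotheses}, we write $H\vdash g$ if the goal $g$ can be obtained from the goals $s\doteq t$ of type $\Id$ with $(s,t)\in H$ by reflexivity, symmetry, transitivity, and inferring a goal from all members of one of its alternatives.
\end{definition}

The alternatives are the equational interpolants of~\cite{Cal13}, with the disjunctions for $\Pw$ multiplied out. The relation $\vdash$ is the entailment $\vdash_{\mathit{NDF}}$ of that work. Hypotheses are ``frozen'': there is no rule for using them under the constructors of expressions.

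\begin{definition}[The prover]
A configuration $(H,\Gamma)$ consists of finite sets of hypotheses and goals. If $\Gamma$ is empty, it ends with \rl{Done}. Otherwise a goal $g\in\Gamma$ is selected and one of the following rules is applied, where $\Gamma_0=\Gamma\setminus\{g\}$.
\begin{itemize}
\item[] \rl{Reduce} If $H\vdash g$, pass to $(H,\Gamma_0)$.
\item[] \rl{Derive} If $g$ is $s\doteq t$, of type $\Id$, and $(s,t)\notin H$, pass to
\[
\bigl(H\cup\{(s,t)\},\ \Gamma_0\cup\{\delta(s)\doteq\delta(t)\}\bigr).
\]
\item[] \rl{Simplify} If $g$ has alternatives, branch to $(H,\Gamma_0\cup\Delta)$ for each alternative $\Delta$.
\item[] \rl{Fail} If $g$ is not of type $\Id$ and has no alternative, end this branch.
\end{itemize}
Some rule applies to every goal. A \emph{strategy} chooses the goal and the rule. Given a finite set $P\subseteq\Exp_\G\times\Exp_\G$, it determines a \emph{search tree}, whose root has no hypotheses and has the goals $\pi(\E)\doteq\pi(\E')$ of type $\Id$, for $(\E,\E')\in P$.
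\end{definition}

The thesis applies \rl{Derive} only when $H\nvdash g$, which is one particular kind of strategy. A strategy that tests $\vdash$ only partially is covered as well, provided it recognises the hypotheses themselves. The rules in the thesis leave the handling of disjunctions implicit. We make it explicit as branching, so the answer is ``no'' when every branch fails.

\begin{example}
Let $\G=\Pw\Id$, and consider the expressions
\[
z=\emp,\qquad s=\mu x.(\{x\}\oplus\{z\}),\qquad t=\mu y.(\{\{y\}\oplus\{z\}\}\oplus\{z\}),\qquad t'=\{t\}\oplus\{z\}.
\]
Their derivatives are the sets $\emptyset$, $\{s,z\}$, $\{t',z\}$ and $\{t,z\}$, respectively. Deriving $s\doteq t$ gives $\{s,z\}\doteq\{t',z\}$. If we choose an alternative containing $s\doteq z$ and derive that goal, we reach $\{s,z\}\doteq\emptyset$ and fail. If instead we choose $\{s\doteq t',\,z\doteq z\}$ and derive $s\doteq t'$, we reach $\{s,z\}\doteq\{t,z\}$. The remaining goals now follow from the hypothesis $(s,t)$, and the branch ends with \rl{Done}.
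\end{example}

We come to the observation on which the proof rests. A function $q\colon Q\to Y$, into an arbitrary set $Y$, \emph{satisfies} a goal $\sigma\doteq\sigma'$ of type $\F$ if
\[
\F(q)(\sigma)=\F(q)(\sigma').
\]

\begin{lemma}\label{lem:key}
Let $q\colon Q\to Y$ be any function.
\begin{itemize}
\item[(a)] It satisfies a goal of type other than $\Id$ if and only if it satisfies all members of some alternative of that goal.
\item[(b)] If it identifies the pairs in $H$ and $H\vdash g$, then it satisfies $g$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is the definition of $\F(q)$. Tuples and functions are equal when their components are. Elements of a sum are equal when their tags and contents are. Two direct images are equal when every element on each side has a partner on the other side with the same image. Part (b) follows from (a), since equality is reflexive, symmetric and transitive.
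\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
If some branch of the search tree ends with \rl{Done}, then all pairs in $P$ are bisimilar.
\end{theorem}

\begin{proof}
Let $H$ be the last set of hypotheses on the branch, and let $q$ be the quotient of $Q$ by the equivalence relation generated by $H$. We claim that $q$ satisfies every goal on the branch. The last configuration has no goals. Going back one step, only the selected goal $g$ needs checking.
\begin{itemize}
\item For \rl{Derive}, the two sides of $g$ form a pair in $H$.
\item For \rl{Reduce}, apply Lemma~\ref{lem:key}(b), as hypotheses are never removed.
\item For \rl{Simplify}, apply Lemma~\ref{lem:key}(a).
\end{itemize}
This proves the claim. Each $(s,t)\in H$ was introduced together with the goal $\delta(s)\doteq\delta(t)$. Hence $\G(q)\circ\delta$ identifies the pairs in $H$, and so it is constant on the fibres of $q$. By (Q), the map $q$ is a homomorphism. Since $q$ satisfies the initial goals, the homomorphism $q\circ\pi$ identifies the pairs in $P$, which are therefore bisimilar.
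\end{proof}

\begin{theorem}[Decision procedure]\label{thm:main}
Let $\G$ be a non-deterministic functor and $P$ a finite set of pairs of $\G$-expressions. For every strategy the search tree is finite, and it has a branch ending with \rl{Done} if and only if all pairs in $P$ are bisimilar.
\end{theorem}

\begin{proof}
\emph{Termination.} Apply Lemma~\ref{lem:fin} to the expressions in $P$. The rules preserve the property that the sides of each goal of type $\F$ lie in $\F(X)$. So all hypotheses lie in $X\times X$, and a branch has at most $|X|^2$ \rl{Derive} steps.

By recursion on types, let the weight of a goal be one plus the total weight of all goals occurring in its alternatives; a goal of type $\Id$ has weight one. Both \rl{Reduce} and \rl{Simplify} lower the total weight of $\Gamma$. Every branch is therefore finite. As the tree is finitely branching, it is finite.

\emph{Correctness.} One direction is Theorem~\ref{thm:sound}. For the other, let the pairs in $P$ be bisimilar and take $q=\sem{-}$ on $Q$. It satisfies the initial goals by Lemma~\ref{lem:aci}. We follow a branch on which it satisfies all goals.
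\begin{itemize}
\item \rl{Reduce} only removes a goal.
\item \rl{Derive} adds a satisfied goal. Indeed $\G(q)\circ\delta$ factors through the homomorphism $q$, so $q(s)=q(t)$ implies $\G(q)(\delta(s))=\G(q)(\delta(t))$.
\item By Lemma~\ref{lem:key}(a), a satisfied goal of type other than $\Id$ has a satisfied alternative. Thus \rl{Fail} does not apply, and at \rl{Simplify} we follow that alternative.
\end{itemize}
This branch is finite and does not fail, so it ends with \rl{Done}.
\end{proof}

\begin{remark}
All the rules are effective. Derivatives are computed on representatives, and $\equiv$ is decidable. The relation $\vdash$ is decidable too: $H\vdash g$ holds exactly when the quotient by the equivalence generated by $H$ satisfies $g$. One direction is Lemma~\ref{lem:key}(b), and the other follows from Lemma~\ref{lem:key}(a) by induction on the type. Hence, with any computable strategy, exploring the search tree decides bisimilarity of $P$, or of each of its pairs in turn.
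\end{remark}

\section{Discussion}\label{sec:disc}

Theorems~\ref{thm:sound} and~\ref{thm:main} are the soundness and decision theorems of~\cite[Section~3.4]{Cal13}, for the full class of non-deterministic functors. As in the thesis, they concern the proof rules rather than the Maude code that implements them. The only result we have cited for use in the proof is the description of bisimilarity by the final coalgebra.

The simplification comes from working with the kernel of $\G(q)\circ\delta$. A kernel is automatically an equivalence relation, so symmetric and transitive uses of the hypotheses need no further justification.

The same argument allows hypotheses to be used under outermost sums, as in the algorithm of Bonchi and Pous~\cite{BP13}. In the proof of Theorem~\ref{thm:sound}, let $q$ be the quotient by the congruence for $+$ generated by $H$. By (L2), the map $\G(q)\circ\delta$ preserves $+$. Its kernel is then a congruence containing $H$, and the rest of the proof is unchanged.

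\end{document}
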